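\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Periodic homogenization with an interface:\\ Rates of convergence in the multi-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a diffusion in $\R^d$, $d\ge2$, whose drift is periodic on either side of an interface of finite thickness. Hairer and Manson proved that the rescaled process $\eps X(t/\eps^2)$ converges in law to a diffusion with a local time drift on the interface. Under the same hypotheses, we show that the convergence takes place at rate $\eps\log(1/\eps)$ in the Prokhorov and Wasserstein distances built on the Skorokhod metric. The exponent $1$ is optimal for every nonzero drift.

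The time changes allowed by the Skorokhod metric turn out to be essential. For the uniform metric we obtain the rate $\eps^{1/2}$ up to a logarithm, and we show that for every $\gamma>5/6$ there is a drift for which the Prokhorov distance is not $O(\eps^\gamma)$. Thus the Koml\'os--Major--Tusn\'ady approximation holds for this model up to a time change, and can fail without one.
\end{abstract}

\section{Introduction}

A diffusion with smooth, periodic and centered coefficients converges to a Brownian motion under diffusive rescaling \cite{BLP}. When two periodic media are joined along a flat interface, the limit remembers the junction. Hairer and Manson showed that it is a skew Brownian motion in dimension one \cite{HM1}, and that in higher dimensions it also slides along the interface in proportion to its local time \cite{HM}. Their proof uses tightness and a martingale problem, and gives no rate. This article is about that rate.

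The benchmark is the rate $\eps\log(1/\eps)$ of Koml\'os, Major and Tusn\'ady \cite{KMT} for random walks. It was extended to vectors in \cite{Ein,Zai} and to additive functionals of Markov chains in \cite{MR}. These results do not carry over to our problem by a continuity argument, since a small change of the driving noise can send a long excursion to the other side of the interface.

The closest quantitative results are analytical. For the present model with $d\ge3$, Zhang \cite{Zh1} obtained an $O(\eps)$ error for solutions of the Poisson equation. Operators in divergence form with an interface are treated in \cite{BLL,Jos,Zh2}, where piecewise linear harmonic coordinates like those of Section~\ref{s:harm} are also used. Such estimates concern expectations of particular functionals and do not bound a distance between laws on path space. A qualitative lattice analogue of \cite{HM} is proved in \cite{BPP}. We know of no earlier rate on path space for $d\ge2$.

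We work in the setting of \cite{HM}. Let $d\ge2$ and let
\begin{equation}\label{e:X}
dX=b(X)\,dt+dB,\qquad \CL=\tfrac12\Delta+b\cdot\nabla .
\end{equation}
The drift $b$ is smooth and has period $1$ in $x_2,\dots,x_d$. For $\pm x_1>\eta$ it agrees with a smooth $\Z^d$-periodic field $b_\pm$. We assume that $b_\pm$ is centered under the invariant probability measure $\mu_\pm$ of $\CL_\pm=\frac12\Delta+b_\pm\cdot\nabla$ on $\T^d$. We set $X^\eps(t)=\eps X(t/\eps^2)$.

A central role is played by a vector $a\in\R^{d-1}$ that does not appear in the limit. It measures the correlation between the small displacements of $X$ along the interface and the side to which $X$ subsequently escapes. We show that processes with the same limit and the same $a$ can be coupled within a logarithmic distance, up to a time change. We then remove $a$ by slightly changing the lengths of the excursions. This last operation needs a time change, and the example of Section~\ref{s:unif} shows that no other coupling can avoid it.

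The results are stated in Section~\ref{s:main}. Section~\ref{s:harm} introduces harmonic coordinates and the vector $a$, and Section~\ref{s:clock} contains a Gaussian coupling lemma. The comparison of two processes is carried out in Section~\ref{s:tool} and the removal of $a$ in Section~\ref{s:remove}. Section~\ref{s:rate} concludes the proof of the rate and shows that its exponent is optimal. Section~\ref{s:unif} deals with the uniform metric.

\subsection{Notation}

We write $x=(x_1,x')$. A function or a transition kernel is \emph{invariant} if it is unchanged by the translations in $\{0\}\times\Z^{d-1}$. Invariant functions are viewed as functions on the cylinder $\R\times\T^{d-1}$. Measures act on kernels from the left.

The time horizon is $T\ge2$. A bound $U\lesssim V$ holds \emph{with overwhelming probability} (w.o.p.) if, for every $p$, one has $U\le C_pV$ outside an event of probability $C_pT^{-p}$. Couplings may depend on $T$ and $p$. In Sections~\ref{s:harm}--\ref{s:remove}, constants depend neither on $T$ nor on the starting point.

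Random variables have \emph{light tails} if they have a uniformly bounded exponential moment, conditionally on the past when there is one. An adapted sequence $D$ is \emph{diffusive} if
\begin{equation}\label{e:diff}
\PP\Big(\max_{k\le i\le k+r}|D_i-D_k|>u\;\Big|\;\mathcal F_k\Big)\le C\exp\big(-c\min(u^2/r,u)\big)
\end{equation}
for all $k,r,u$. By Bernstein's inequality, a martingale with light-tailed increments is diffusive. So are sums and Lipschitz functions of diffusive sequences.

We use the theorem of \cite{KMT} in the following form, referred to as KMT. Let $S$ be a centered real random walk or L\'evy process with unit variance and an exponential moment. Then $S$ can be coupled with a standard Brownian motion $W$ so that $|S-W|\lesssim\log T$ up to time $T^C$, w.o.p.

\section{The main result}\label{s:main}

Let $g_\pm$ be the periodic correctors, which solve $\CL_\pm g_\pm=-b_\pm$, and let
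\[
D^\pm=\int_{\T^d}(I+\nabla g_\pm)(I+\nabla g_\pm)^T\,d\mu_\pm
\]
be the effective diffusion matrices. They are positive definite. By \cite[Theorem 2.4]{HM}, the process $X^\eps$ started at a fixed point converges in law to the solution of
\begin{equation}\label{e:limit}
d\bar X=\one_{\bar X_1\le0}M_-\,dW+\one_{\bar X_1>0}M_+\,dW+\mathbf K\,dL .
\end{equation}
Here $M_\pm M_\pm^T=D^\pm$, $L$ is the symmetric local time of $\bar X_1$ at $0$, and $\mathbf K\in\R^d$ is explicit. Our main result is a strong form of this theorem.

\begin{theorem}\label{t:strong}
For every $p>0$ there is a constant $C$ with the following property. For all $x\in\R^d$ and $T\ge2$, one can construct $X$ and $\bar X$, both started at $x$, and a random increasing homeomorphism $\lambda$ of $\R_+$ such that, with probability at least $1-CT^{-p}$,
\begin{equation}\label{e:close}
|X(t)-\bar X(\lambda(t))|\le C\log T,\qquad |\lambda(t)-t|\le C\big(\sqrt{t\log T}+\log T\big)
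\end{equation}
for all $t\le T$.
\end{theorem}

We call two processes \emph{close} if they satisfy the conclusion of Theorem~\ref{t:strong}. Since couplings can be glued, this is an equivalence relation. In the proofs, $\lambda$ is usually obtained by matching two sequences of times with light-tailed gaps and interpolating linearly. If the sequences are not strictly increasing, one keeps one term in every $C\log T$.

To state the rate, recall the Skorokhod metric on the half-line \cite[Section 16]{Bil}. With $\chi_n(t)=1\wedge(n-t)^+$, it is given by
\begin{gather*}
d_S(\omega,\omega')=\sum_{n\ge1}2^{-n}\big(1\wedge d_n(\chi_n\omega,\chi_n\omega')\big),\\
d_n(\omega,\omega')=\inf_\lambda\sup_{t\le n}\big(|\lambda(t)-t|\vee|\omega(t)-\omega'(\lambda(t))|\big),
\end{gather*}
where $\lambda$ ranges over the increasing homeomorphisms of $[0,n]$. On $C(\R_+,\R^d)$ it induces the topology of locally uniform convergence used in \cite{HM}.

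\begin{theorem}\label{t:rate}
Let $X^\eps(0)=\bar X(0)=x$. Let $\dist_S$ be the Prokhorov distance, or a Wasserstein distance of finite order, built on $d_S$. Then, for small $\eps$,
\[
\dist_S(X^\eps,\bar X)\le C\eps\log(1/\eps).
\]
If $b\not\equiv0$, then also $\dist_S(X^\eps,\bar X)\ge c\eps$ for some $c>0$.
\end{theorem}

Let now $\pi_\infty$ be the Prokhorov distance built on the supremum norm over $[0,1]$.

\begin{theorem}\label{t:unif}
\textup{(i)} One has $\pi_\infty(X^\eps,\bar X)\le C\eps^{1/2}(\log(1/\eps))^{3/4}$ for small $\eps$.

\textup{(ii)} For every $d\ge2$ and $\gamma>5/6$, there is a drift $b$ with $b_\pm=0$ such that, for the processes started at $0$,
\[
\limsup_{\eps\to0}\eps^{-\gamma}\pi_\infty(X^\eps,\bar X)=\infty .
\]
\end{theorem}

\begin{remark}
The Wasserstein distance of order $p$ is at least the $(1+1/p)$th power of the Prokhorov distance. Part (ii) therefore also rules out the rate $\eps^{1-o(1)}$ for the uniform Wasserstein distances of order $p>5$.
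\end{remark}

\begin{remark}
Two questions are left open. We do not know whether the logarithm in Theorem~\ref{t:rate} is needed. For $\pi_\infty$, we only locate the best exponent valid for all drifts in the interval $[1/2,5/6]$.
\end{remark}

\section{Harmonic coordinates}\label{s:harm}

We first construct the harmonic functions of $X$ of degree one and two. Apart from ellipticity, this is the only information about $X$ used in the proof of Theorem~\ref{t:strong}.

\begin{lemma}\label{l:harm}
\textup{(i)} There are smooth functions $H:\R^d\to\R$ and $Y:\R^d\to\R^{d-1}$ such that $\CL H=0$, $\CL Y=0$, the functions $H$ and $Y-x'$ are invariant, and $(H,Y)=\Lambda+O(1)$. Here
\[
\Lambda(x)=\Lambda_\pm x=(s_\pm x_1,\;x'+u_\pm x_1)\quad\text{for }\pm x_1\ge0,
\]
with $s_\pm>0$ and $u_\pm\in\R^{d-1}$. The gradient of $(H,Y)-\Lambda_\pm(x+g_\pm(x))$ decays exponentially as $x_1\to\pm\infty$.

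\textup{(ii)} Let $f$ be smooth and invariant, and converge exponentially fast to smooth periodic functions $f_\pm$ as $x_1\to\pm\infty$. Then $\CL u=f$ has an invariant solution such that, for some constant $\beta$,
\[
u=c_\pm H^2+\beta H^++O(1)\ \text{ on }\{\pm H\ge0\},\qquad c_\pm=\frac{\mu_\pm(f_\pm)}{s_\pm^2D^\pm_{11}} .
\]
\end{lemma}

\begin{proof}
The function $h_\pm=x_1+g_{\pm,1}$ is harmonic on $\{\pm x_1>\eta\}$. By optional stopping, $X$ is recurrent on the cylinder. Moreover, the expected time it spends in $\{r\le|x_1|\le r+1\}$ before hitting $\{|x_1|\le\eta\}$ is $O(1+r)$, uniformly in the starting point.

Fix a smooth compactly supported function $f_0(x_1)\ge0$ that is positive on $[-\eta,\eta]$, and set
\[
Rf(x)=\E_x\int_0^\infty e^{-\int_0^tf_0(X(s))\,ds}f(X(t))\,dt .
\]
If $f$ decays exponentially, then $Rf$ is bounded by the occupation estimate, and $(f_0-\CL)Rf=f$. The kernel $\Pi u=R(f_0u)$ is Markov by recurrence. It is carried by the compact support of $f_0$ and satisfies Doeblin's condition there. Hence $u-\Pi u=-Rf+m(f)$ has a bounded solution for a suitable constant $m(f)$. Applying $f_0-\CL$, we get
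\begin{equation}\label{e:poisson}
\CL u=f-m(f)f_0,\qquad u\text{ bounded}.
\end{equation}

Cut off $\pm h_\pm$ so that it vanishes for $\pm x_1\le\eta$, and correct it using \eqref{e:poisson}. This gives a function $(\pm x_1)^++O(1)$ whose image under $\CL$ is a multiple of $f_0$. The multiple is positive, since a recurrent diffusion has no nonconstant superharmonic function that is bounded below. After normalization we obtain $N_\pm=s_\pm(\pm x_1)^++O(1)$ with $\CL N_\pm=f_0$. Set $H=N_+-N_-$, so that $N_+=H^++O(1)$. By \eqref{e:poisson}, every exponentially decaying $f$ is the image of a function $\beta H^++O(1)$. Correcting in this way a smooth interpolation of the functions $x'+g'_\pm$ gives $Y$.

The function $(H,Y)-\Lambda_\pm(x+g_\pm)$ is bounded, invariant and harmonic on $\{\pm x_1>\eta\}$. By the maximum principle and Harnack's inequality on cross-sections, its oscillation on $\{\pm x_1\ge r\}$ decays geometrically. Interior estimates complete the proof of (i).

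For (ii), note that $\CL H^2=|\nabla H|^2$, and that the periodic limit of $f-c_\pm|\nabla H|^2$ is centered. Add to $c_\pm H^2$ the solution of the corresponding cell problem, and cut off. The remaining source decays exponentially, and this case has been treated.
\end{proof}

We denote points in the new coordinates by $z=(j,y)\in\R\times\R^{d-1}$, and write
\[
\Lambda_\pm D^\pm\Lambda_\pm^T=\sigma_\pm^2\begin{pmatrix}1&v_\pm^T\\ v_\pm&S_\pm\end{pmatrix}.
\]
Let $\sigma(j)$, $v(j)$, $S(j)$ take the value indexed by the sign of $j$. For $a\in\R^{d-1}$, set
\[
F_a(z)=jy-v(j)j^2-aj^+,\qquad G(z)=yy^T-S(j)j^2,\qquad \varphi(z)=j^2/\sigma(j)^2 .
\]
Let $\bar\Xi=(\bar H,\bar Y)$ be the driftless diffusion with covariance $\Lambda_\pm D^\pm\Lambda_\pm^T$ on the two half-spaces. Explicitly, $d\bar H=\sigma(\bar H)\,dW$ and
\begin{equation}\label{e:Xi}
\bar Y(t)=\bar Y(0)+\int_0^tv(\bar H)\,d\bar H+W^+(O^+(t))+W^-(O^-(t)).
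\end{equation}
Here $O^\pm$ are the times spent by $\bar H$ on the two sides. The $W^\pm$ are Brownian motions, independent of each other and of $\bar H$, with positive definite covariances $\Sigma_\pm=\sigma_\pm^2(S_\pm-v_\pm v_\pm^T)$. The processes $\bar\Xi$, $F_0(\bar\Xi)$, $G(\bar\Xi)$ and $\varphi(\bar\Xi)-t$ are martingales.

\begin{definition}\label{d:adm}
Let $\xi$ be a Markov chain on $\R^d$ with an invariant kernel, started at $z_0$. We view it as the process $\xi_{\lfloor t/h\rfloor}$ for some $h>0$. It is \emph{admissible with coefficient $a$} if the following hold.
\begin{itemize}
\item[(A1)] The steps have light tails. For every $R$, the law of a step dominates $c_R>0$ times Lebesgue measure on $B(0,R)$, uniformly in the current position.
\item[(A2)] There are a map $\Xi=(H,Y)$, constants $\beta,\beta'$ and functions $r_i$, with $\Xi-\mathrm{id}$ and $r_i$ bounded and invariant, such that
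\[
\mathbf u=\big(\Xi,\;F_a(\Xi)+r_1,\;G(\Xi)+\beta H^++r_2\big)
\]
is harmonic, and $\varphi(\Xi)+\beta'H^++r_3$ has expected increment $h$ at each step.
\item[(A3)] $\Xi(z_0)=z_0$ and $r_1(z_0)=0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:adm}
The chain $\Lambda(X(k))$ is admissible with $h=1$. Its coefficient is bounded uniformly in the starting point.
\end{proposition}

\begin{proof}
Since $b$ is bounded, (A1) follows from Gaussian bounds on the transition density. For (A2), apply Lemma~\ref{l:harm}(ii) to $\nabla H\cdot\nabla Y_i=\CL(HY_i)$, to $\nabla Y_i\cdot\nabla Y_l=\CL(Y_iY_l)$ and to $1$, and compose with $\Lambda^{-1}$. To obtain (A3), add bounded constants to $H$, $Y$ and $r_1$. After adding multiples of $H$ to the quadratic functions, this preserves the form of (A2) and changes $a,\beta,\beta',r_i$ by bounded amounts. For instance, adding $h_0$ to $H$ changes $a$ into $a-2h_0(v_+-v_-)$.
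\end{proof}

\section{Brownian motions run with different clocks}\label{s:clock}

If two clocks differ by $\sqrt T$, evaluating one Brownian motion at both of them produces an error $T^{1/4}$. Using two Brownian motions, one can do much better.

\begin{lemma}\label{l:clock}
Let $n\le T^C$, and let $A,A'$ be nondecreasing adapted sequences starting from $0$ such that $A-A'$ is diffusive. Assume that w.o.p., for all $k\le l\le2n$,
\[
A_l-A_k+\log T\;\asymp\; A'_l-A'_k+\log T\;\asymp\; l-k+\log T .
\]
Then an extension of the probability space carries standard Brownian motions $W$ and $W'$, each independent of the original space, such that w.o.p.
\[
\max_{k\le n}|W(A_k)-W'(A'_k)|\lesssim\log T .
\]
\end{lemma}

\begin{proof}
Increase $n$ to a power of two and condition on the original space. Construct $V_k=W(A_k)$ and $V'_k=W'(A'_k)$ by successive bisection of $[0,n]$, using the same standard Gaussians for both. Complete them to Brownian motions with independent randomness. Put $D=A-A'$ and $E=V'-V$.

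Let $I=[k,l]$ be a dyadic interval with midpoint $i$, and let $\alpha_1,\alpha_2$ be the increments of $A$ on its halves. With $t=\alpha_1/(\alpha_1+\alpha_2)$ and $s^2=\alpha_1\alpha_2/(\alpha_1+\alpha_2)$, we have $V_i=(1-t)V_k+tV_l+sg$, where $g$ is the Gaussian attached to $I$. Therefore
\[
E_i=(1-t')E_k+t'E_l+(t'-t)(V_l-V_k)+(s'-s)g .
\]
If $|I|\ge C\log T$, then $|t'-t|+|s'-s|/s\lesssim\osc_ID/|I|$. Also $|sg|\le\osc_IV$. The last two terms are thus $\lesssim\osc_ID\,\osc_IV/|I|$, and $E_n$ satisfies the same bound with $I=[0,n]$. On intervals of length $O(\log T)$, both $V$ and $V'$ oscillate by $O(\log T)$ w.o.p. Hence
\[
|E_k|\lesssim\log T+\sum_r\frac{(\osc_{I_r}D)^2+(\osc_{I_r}V)^2}{|I_r|},
\]
where $I_0\subset I_1\subset\cdots$ are nested dyadic intervals containing $k$, with $|I_0|\asymp\log T$.

Let $J_0=I_0$ and let $J_r$ be the closure of $I_r\setminus I_{r-1}$. Since $\osc_{I_r}\le\sum_{q\le r}\osc_{J_q}$ and the lengths grow geometrically, Young's inequality allows us to replace $I_r$ by $J_r$ in the sum. The $J_r$ do not overlap. By \eqref{e:diff}, the variables
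\[
\zeta_r=\min\big((\osc_{J_r}D)^2/|J_r|,\;\osc_{J_r}D\big)
\]
have light tails when taken in chronological order. There are $O(\log T)$ of them, so $\E\exp(c\sum\zeta_r)\le T^C$. Furthermore, w.o.p. $\osc_{J_r}D\lesssim|J_r|$, so that $(\osc_{J_r}D)^2/|J_r|\lesssim\zeta_r$. The same argument applies to $V$, conditionally on $A$. A union bound over $k$ concludes the proof.
\end{proof}

\section{Main tool for comparing two processes}\label{s:tool}

This section is devoted to the following comparison principle.

\begin{theorem}\label{t:compare}
Two admissible chains with the same coefficient $a$ and the same starting point $z_0$ are close.
\end{theorem}

We first replace the chains by walks on $\Z^d$. We then observe the two walks at stopping times, chosen so that they differ only by independent coin tosses parallel to the interface.

\subsection{Reduction to a walk on the lattice}

A \emph{balanced walk} is a Markov chain $Z$ on $\Z^d$, with invariant kernel $P$ and initial law $\iota$, that has the following properties.
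\begin{itemize}
\item[(W1)] $Z_0-z_0$ and the steps have light tails, and $P(z,z')\ge c$ when $|z-z'|=1$.
\item[(W2)] $Pu=u$ and $\iota(u)=u(z_0)$ for $u\in\{j,y,F_a\}$, and $|PG-G|\le Ce^{-c|j|}$.
\end{itemize}
We view it as a process that spends the time $(P-I)\varphi(z)$ at each visit to $z$. This time is bounded above and below, because $\varphi$ is uniformly convex in $j$ and has a Lipschitz derivative.

\begin{lemma}\label{l:lattice}
Every admissible chain is close to a balanced walk.
\end{lemma}

\begin{proof}
We use Nummelin's splitting \cite{Num} to discretize the chain, in the spirit of \cite{LS}. Set $\mathbf u_0(z)=(z,F_a(z),G(z)+\beta j^+)$. We first find an invariant family of probability measures $\pi_z$, $z\in\Z^d$, with bounded densities and supports within a bounded distance of $z$, such that
\begin{equation}\label{e:tune}
\pi_z(\mathbf u)=\mathbf u_0(z).
\end{equation}
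Translations in $y$ act on $\mathbf u$ and $\mathbf u_0$ by the same affine maps, so we may take $z=(j,0)$.

For $t\in\R$, let $f_t(\zeta)$ consist of $\zeta$ and of the remainder at $(t,0)+\zeta$ in the first-order Taylor expansion of $(F_0,G)$ about $(t,0)$. We regard $G$ as taking values in the space of symmetric matrices. This family extends continuously to $t\in[-\infty,\infty]$, locally uniformly in $\zeta$. The components of $f_t$ are linearly independent. They have mean zero under a measure of full support, namely the law of $\bar\Xi(1)-\bar\Xi(0)$ for $\bar\Xi(0)=(t,0)$, or its Gaussian limit if $t=\pm\infty$. Hence no nontrivial linear combination of them is nonnegative. By compactness there is $K$ such that the convex hull of $f_t(B(0,K))$ contains a neighborhood of $0$ that does not depend on $t$.

Now subtract from $\mathbf u(x)-\mathbf u_0(z)$ the linear Taylor terms, which are linear in $\Xi(x)-z$. Divide the first $d$ components by $R$ and the others by $R^2$. For $|x-z|\le2KR$, the result is
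\[
f_{j/R}\big((x-z)/R\big)+O(1/R).
\]
For a large fixed $R$, some convex combination of uniform measures on unit cubes in $B(z,2KR)$ therefore satisfies \eqref{e:tune}.

By (A1), there is $\rho\in(0,1/2)$ such that the transition law from $x$ dominates $\rho$ times the average of the $\pi_z$ over $z\in\Z^d\cap B(x,2KR+2)$. At each step, with probability $\rho$, pick such a $z$ uniformly and draw the next position from $\pi_z$. Otherwise use the residual kernel. The successive labels $z$ form a Markov chain $Z$ satisfying (W1). By optional stopping and \eqref{e:tune}, $\mathbf u_0$ is harmonic for $Z$. Together with (A3) and the exponential decay of $(P-I)j^+$, this gives (W2).

Between regenerations, $\xi$ stays within $O(\log T)$ of the current label, w.o.p. The gaps between regeneration times are i.i.d.\ with mean $h/\rho$. By (A2), we have $(P-I)(\varphi+\varphi_1)=h/\rho$ for a function $\varphi_1(j)=\beta'j^++O(1)$, which is Lipschitz on $\Z$. The sum $\sum_{i<k}(P-I)\varphi_1(Z_i)$ differs from $\varphi_1(Z_k)$ by a martingale with light-tailed increments, so it is diffusive. The two clocks are therefore within $O(\sqrt{k\log T}+\log T)$ of $kh/\rho$, w.o.p.
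\end{proof}

\subsection{A division lemma}

Let $\mathcal E$ consist of the vectors $e_i$ and $e_i+e_l$, for $i,l\ge2$ and $i<l$. For $e\in\mathcal E$, define the kernel
\[
\Delta_e(z,\cdot)=\delta_{z+e}+\delta_{z-e}-2\delta_z .
\]
A signed measure $\nu$ is \emph{localized at $z$} if $|\nu(z')|\le Ce^{-c|z'-z|}$.

\begin{lemma}\label{l:div}
Let $P$ be the kernel of a balanced walk. If $\nu$ is localized at $z$ and annihilates $1$, $j$, $y$ and $F_a$, then
\[
\nu=w(P-I)+\sum_{e\in\mathcal E}\rho_e\Delta_e ,
\]
where $w$ and the $\rho_e$ are localized at $z$. The constants depend only on those for $\nu$ and in \textup{(W1)}.
\end{lemma}

\begin{proof}
Let $J$ be the first coordinate of the walk. It is a martingale and a Markov chain, with kernel $P^0$, say.

\emph{Step 1: estimates for $J$.} Let $\tau$ be the exit time from a finite interval $I$, let $g_I$ be the Green function, and let $M$ be the largest expected overshoot. Since $(P^0-I)(\cdot-k)^\pm\ge c\one_{\{k\}}$, we have $g_I(i,k)\le C(\dist(k,I^c)+M)$. Summing over the last position in $I$ gives
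\[
\PP_i(\text{overshoot}>u)\le C(1+M)e^{-cu}.
\]
Thus $M\le C+C\log(1+M)$. It follows that the overshoot has light tails and that $g_I\le C|I|$.

For $I=(i-L,i+L)$ we have
\[
L\le\E_i|J_\tau-i|\le C\sum_kg_I(i,k)e^{-c|k-i|}.
\]
Hence $g_I(i,k)\ge cL$ for some $k$ within a bounded distance of $i$, and then $g_I(i,i)\ge cL$ by (W1). An excursion from $i$ therefore leaves $I$ with probability $O(1/L)$, whereas it starts with a step to a given neighbor with probability at least $c$. So $J$ misses that neighbor before time $\tau$ with probability $O(1/L)$.

\emph{Step 2: division in one dimension.} We claim that a measure $\nu$ on $\Z$ that is localized at a point and annihilates $1$ and $j$ equals $w(P^0-I)$, with $w$ localized at the same point. Take this point to be $0$. Let $I_n=(-nL,nL)$, and let $S_n(i,\cdot)$ be the law of the first position outside $I_n$ when starting from $i$. Put $\nu_n=\nu S_n$ and, for a small $\gamma>0$,
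\[
\|\mu\|_n=\sum_i|\mu(i)|e^{\gamma(|i|-nL)} .
\]
With $m_\pm$ the masses of $\nu_n$ on the two sides of $I_n$, we have
\[
\nu_{n+1}=(m_+\delta_{nL}+m_-\delta_{-nL})S_{n+1}+\sum_i\nu_n(i)(\delta_i-\delta_{\pm nL})S_{n+1},
\]
where the sign is that of $i$. The measure $\nu_n$ annihilates $1$ and $j$. So the first term vanishes for $n=0$, and $|m_\pm|\le C\|\nu_n\|_n/L$ for $n\ge1$.

Write $u=|i|-nL$. If $u\le L/2$, then Step 1 and the Cauchy--Schwarz inequality give $\|(\delta_i-\delta_{\pm nL})S_{n+1}\|_{n+1}\le CuL^{-1/2}$. If $u>L/2$, this norm is at most $Ce^{\gamma(u-L/2)}$. For large $L$ we conclude that $\|\nu_{n+1}\|_{n+1}\le\frac12\|\nu_n\|_n$. Since $\nu_{n+1}-\nu_n=\nu_ng_{I_{n+1}}(P^0-I)$, the claim holds with $w=-\sum_n\nu_ng_{I_{n+1}}$. Indeed, the $n$th term is supported in $I_{n+1}$ and is $O((n+1)2^{-n})$.

\emph{Step 3: the general case.} We may assume that $z$ lies on the axis $y=0$. Apply Step 2 to the first marginal of $\nu$, and place the resulting $w$ on that axis. Subtracting $w(P-I)$ reduces us to the case in which the first marginal vanishes.

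Then $\nu^1(j)=\sum_yy\,\nu(j,y)$ annihilates $1$ and $j$, because $\nu$ annihilates $y$ and $F_a$. Write $\nu^1=w^1(P^0-I)$ and take
\[
w=\sum_{j}\sum_{i\ge2}w^1_i(j)\big(\delta_{je_1+e_i}-\delta_{je_1}\big).
\]
The measure $\nu-w(P-I)$ has zero mass and zero first moment on every level $j$. By the discrete Taylor formula, it is a localized combination of second differences in $y$. Mixed differences are combinations of translates of the $\Delta_e$, since the forward differences $\nabla_i$ satisfy
\[
2\nabla_i\nabla_l=(\nabla_i+\nabla_l+\nabla_i\nabla_l)^2-\nabla_i^2(1+\nabla_l)^2-\nabla_l^2(1+2\nabla_i).\qedhere
\]
\end{proof}

\subsection{Construction of a common skeleton}

\begin{proof}[Proof of Theorem~\ref{t:compare}]
By Lemma~\ref{l:lattice}, it suffices to compare two balanced walks $(P_0,\iota_0)$ and $(P_1,\iota_1)$. Their convex combinations $(P_s,\iota_s)$ are balanced, with uniform constants. It is thus enough to compare $(P,\iota)=(P_s,\iota_s)$ with $(P',\iota')=(P_{s+\delta},\iota_{s+\delta})$ for a small $\delta>0$ independent of $s$ and $T$. Applying Lemma~\ref{l:div} to the rows of $P_1-P_0$, we find invariant kernels $w$ and $\rho_e$, bounded by $Ce^{-2\gamma|z-z'|}$ for some $\gamma>0$, such that
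\begin{equation}\label{e:factor}
P'-I=(I+\delta w)(P-I)+\delta\sum_e\rho_e\Delta_e .
\end{equation}

\emph{Step 1: stopping the first walk.} Stop the $P$-walk with probability $\kappa$ before each step. The occupation kernel and the law of the stopped position are
\[
U=\sum_{k\ge0}(1-\kappa)^{k+1}P^k,\qquad Q=I+U(P-I)=\frac{\kappa}{1-\kappa}\,U .
\]
Let $f(z)=e^{-\gamma|z-z''|}$. The steps are centered and satisfy (W1), so $Pf\ge(1+c)f$ outside a ball of fixed radius about $z''$. Choose $\kappa$ so that $(1-\kappa)(1+c)\ge1$. By optional stopping and (W1), the walk from $z'$ then visits $z''$ before being stopped with probability at least $cf(z')$. Consequently
\begin{equation}\label{e:harnack}
U(z,z'')\ge ce^{-\gamma|z'-z''|}\,U(z,z').
\end{equation}
In particular $U|w|$, $U|\rho_e|$ and $U|\Delta_e|$ are bounded entrywise by $CU$.

\emph{Step 2: stopping the second walk.} For small $\delta$, the series $U'=U\sum_k(-\delta w)^k$ converges and $U/2\le U'\le2U$. By \eqref{e:factor},
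\[
Q':=I+U'(P'-I)=Q+\sum_er_e\Delta_e,\qquad r_e=\delta U'\rho_e,\quad |r_e|\le C\delta Q .
\]
So $Q'\ge Q/2$ for small $\delta$. As in potential-theoretic solutions of the Skorokhod embedding problem \cite{Rost}, stop the $P'$-walk started at $z$ with probability $Q'(z,z')/(Q'+U')(z,z')$ at each visit to $z'$. This probability is bounded below, and $Q'+U'=I+U'P'$. Iterating this identity shows that the occupation kernel is $U'$ and that the stopped position has law $Q'(z,\cdot)$.

Repeating these stopping rules produces two skeleton chains, with kernels $Q$ and $Q'$. Between skeleton times, durations and oscillations have light tails.

The initial step needs a modification. Write $\iota_1-\iota_0=w_0(P-I)+\sum_e\rho_{0,e}\Delta_e$, decreasing $\gamma$ at the outset so that these measures are $O(e^{-2\gamma|z-z_0|})$. They are then $O(\iota U)$ by \eqref{e:harnack}. Use the occupation measures $\iota U$ and $U_0'=(\iota U-\delta w_0)\sum_k(-\delta w)^k$. The stopped laws are $\iota Q$ and $\iota Q+\delta\sum_e(\rho_{0,e}+U_0'\rho_e)\Delta_e$, which have the same first marginal. The skeletons can therefore be started on the same level, at distance $O(\log T)$ w.o.p.

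\emph{Step 3: coupling the skeletons.} Let $M_e=I+\Delta_e/2$ be the kernel that adds $\pm e$ with equal probabilities, and let $r_e^\pm=\delta Q+\max(\pm2r_e,0)$. For small $\delta$ there is a nonnegative kernel $Q_*$ with
\[
Q=Q_*+\sum_e(r_e^++r_e^-M_e),\qquad Q'=Q_*+\sum_e(r_e^+M_e+r_e^-).
\]
Run a chain with kernel $Q_*+\sum_e(r_e^++r_e^-)$, and let $J_k$ be its first coordinate. Let $N_e^\pm(k)$ count how many of its first $k$ steps use $r_e^\pm$. Up to the initial translation, the two skeletons are obtained by adding to this chain
\[
\sum_ee\,R_e(N_e^-(k))\qquad\text{and}\qquad\sum_ee\,R'_e(N_e^+(k)).
\]
In each sum, the $R_e$ or $R_e'$ are simple random walks, independent of each other and of the chain.

We claim that $N_e^+-N_e^-$ is diffusive. Its conditional mean increment $m_e(J_k)$ satisfies
\[
\sum_em_e\,ee^T=(Q'-Q)G=U'(P'-I)G-U(P-I)G .
\]
The matrices $ee^T$ are linearly independent, so (W2) gives $|m_e(j)|\le Ce^{-c|j|}$. This is at most $C(Q-I)\psi(j)$ for the convex Lipschitz function $\psi(j)=c|j|+e^{-c|j|}$. The sequence $\sum_{i<k}(Q-I)\psi(J_i)$ differs from $\psi(J_k)$ by a martingale with light-tailed increments, so it is diffusive. The claim follows.

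Each $N_e^\pm$ increases with conditional probability at least $\delta$ at every step. Lemma~\ref{l:clock} therefore applies to $N_e^-$ and $N_e^+$. Use it, together with KMT, independently for each $e$. This couples the first $O(T)$ points of the two skeletons within $O(\log T)$, w.o.p. Fill in each walk from its conditional law given its skeleton.

Finally, the expected duration of a skeleton step is $(Q-I)\varphi=(Q'-I)\varphi\ge c$ for both walks. The two sequences of skeleton times thus differ from the common sum $\sum_{i<k}(Q-I)\varphi(J_i)$ by martingales with light-tailed increments, each in its own filtration. This gives the bound on the time change.
\end{proof}

\section{Removal of the interface coefficient}\label{s:remove}

The limiting process has coefficient $0$. We now show that it can imitate any other value.

\begin{proposition}\label{p:remove}
For every $a$ and $z_0$, there is an admissible chain with coefficient $a$ that is close to $\bar\Xi$, both being started at $z_0$. The constants are uniform for bounded $a$.
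\end{proposition}

Choose $\kappa>0$ with $4\kappa aa^T\le\Sigma_+$. Mark the time axis by an independent Poisson process $0=t_0<t_1<\cdots$ of rate $\kappa$. Set $\zeta_k=0$ if $\bar H$ has no zero in $(t_{k-1},t_k)$. Otherwise set
\[
\zeta_k=\one_{\bar H(t_k)>0}-2\kappa\ell_k ,
\]
where $\ell_k$ is the total length of the positive excursions contained in $(t_{k-1},t_k)$. Our chain, with time step $h=1/\kappa$, is
\[
\xi_k=(\bar H,\bar Y+aK)(t_k),\qquad K(t)=\sum_{k\ge1:\,t_k\le t}\zeta_k .
\]
We use It\^o's excursion theory \cite[Chapter XII]{RY}. In particular, the lengths of the positive excursions have intensity proportional to $t^{-3/2}dt$, and the normalized shapes are independent of the lengths.

\begin{lemma}
The chain $\xi$ is admissible with coefficient $a$.
\end{lemma}

\begin{proof}
We take $\Xi=\mathrm{id}$, $r_i=0$ and $\beta'=0$. Suppose first that $\bar H(0)=0$. The identity
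\[
\int_0^\infty(1-e^{-\kappa t})\,t^{-3/2}dt=2\kappa\int_0^\infty te^{-\kappa t}\,t^{-3/2}dt
\]
gives $\E_0\zeta_1=0$. The variable $\ell_1$ is independent of the first marked excursion, and $\bar H(t_1)$ is centered. Therefore $\E_0[\zeta_1\bar H(t_1)]=\E_0\bar H(t_1)^+$.

Let $\varpi(j)$ be the probability that $\bar H$, started at $j$, hits $0$ before $t_1$. By the strong Markov property, $\E_j\zeta_1=0$ and
\[
\E_j[\zeta_1\bar H(t_1)]=\varpi(j)\,\E_0\bar H(t_1)^+=\E_j\bar H(t_1)^+-j^+ .
\]
Hence $z$ and $F_a$ are harmonic for $\xi$. Similarly, $\E_j\zeta_1^2$ and $\E_j[\zeta_1(\bar Y(t_1)-\bar Y(0))]$ are constant multiples of $\varpi(j)$. So $G+\beta j^+$ is harmonic for a suitable $\beta$. The function $\varphi$ has expected increment $\E t_1=h$.

The steps have light tails because $|\zeta_1|\le1+2\kappa t_1$. It remains to bound their law from below. In the clock that makes $\bar H$ a Brownian motion, marks arrive at a rate bounded above and below. Brownian bridges of duration in $[1,2]$ have bounded expected local time. So, for large $M$, the law of $\bar H(t_1)$ on the event that $t_1\in[1/M,M]$ and the local time is at most $M$ dominates a multiple of Lebesgue measure on $[j-R,j+R]$. On this event, with $|\bar H(t_1)-j|\le R$, both $\zeta_1$ and the stochastic integral in \eqref{e:Xi} are bounded, the latter by Tanaka's formula. The rest of the increment of $\bar Y$ is conditionally Gaussian, with covariance bounded above and below. This proves (A1).
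\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:remove}]
The chain $\xi$ is close to $(\bar H,\bar Y+aK)$, so we compare this process with $(\bar H,\bar Y)$. The two agree until the first zero of $\bar H$, and we may assume that $\bar H(0)=0$.

\emph{Step 1: two versions of $\bar H$.} Enumerate the positive excursions that carry at least one mark. Let $T_i$ be the length of the $i$th one and $n_i$ its number of marks. Let $u_i$ be the total length of the unmarked positive excursions between the $(i-1)$th and the $i$th. The $u_i$ are i.i.d.\ with light tails. Independently of them, the pairs $(n_i,T_i)$ are i.i.d.\ with law proportional to
\[
\frac{(\kappa t)^n}{n!}\,e^{-\kappa t}\,t^{-3/2}\,dt,\qquad n\ge1 .
\]
Thus $\E z^{n_i}=1-\sqrt{1-z}$, and given $n_i$, the variable $\kappa T_i$ has the gamma law of shape $n_i-\frac12$.

Set $s_i=\sum_{l\le i}(n_l-\frac12)$. Keep the $n_i$, the normalized shapes of these excursions, all other excursions with their marks, and the local times at which all excursions occur. Let $\Gamma$ and $\Gamma'$ be standard gamma processes, independent of each other and of these data. Assign the lengths
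\[
\kappa T_i=\Gamma(s_i)-\Gamma(s_{i-1}),\qquad \kappa T_i'=\Gamma'(s_i)-\Gamma'(s_{i-1}),
\]
and place $n_i$ marks uniformly in each excursion. This produces two copies $H$ and $H'$ of the marked process $\bar H$. Let $\lambda$ map each excursion interval of $H$ linearly onto the corresponding one of $H'$.

W.o.p., every marked excursion that starts before time $T$ has $s_i\le T^C$, and
\[
|\Gamma(s_i)-\Gamma'(s_i)|\lesssim\sqrt{\Gamma(s_i)\log T}+\log T,\qquad |\sqrt{T_i}-\sqrt{T_i'}|\lesssim\sqrt{\log T}.
\]
The normalized shapes have height $O(\sqrt{\log T})$. Hence $H$, $H'$ and $\lambda$ satisfy \eqref{e:close}. By Tanaka's formula, so do the stochastic integrals in \eqref{e:Xi}. We use the same $W^-$ for both processes, and it remains to construct $W^+$ and $W'^+$.

\emph{Step 2: the marks as a source of noise.} Let $N$ count the marks of $H$ on the positive side, in the clock $\kappa O^+$. It is a unit Poisson process independent of the path $H$. At the end of the $i$th marked excursion, this clock reads $\alpha_i=\Gamma(s_i)+\kappa\sum_{l\le i}u_l$. Define $\alpha_i'$ in the same way from $\Gamma'$. At that moment $K$ equals $K_i=\sum_{l\le i}(1-2\kappa u_l)$ for both copies. Since $N(\alpha_i)=s_i+i/2$, we have the exact identity
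\begin{equation}\label{e:key}
N(\alpha_i)-\alpha_i=\big(s_i-\Gamma(s_i)\big)+\tfrac12K_i .
\end{equation}

By KMT, approximate $N(s)-s$ by a Brownian motion $w$ independent of $H$. Approximate $s-\Gamma(s)$ by a Brownian motion $\hat w$ independent of $\Gamma'$, of $H'$ and of its marks. We next apply Lemma~\ref{l:clock} to the clocks $k/2$ and
\[
A_k'=\Gamma'(k/2)+\kappa\sum_{i:\,s_i\le k/2}u_i .
\]
Their difference is diffusive. Indeed, the generating function of $n_i$ gives $\PP(s_l\le r)\le e^{\theta r-cl\sqrt\theta}$ for $0\le\theta\le1$. Optimizing over $\theta$ gives \eqref{e:diff} for the number of renewals, and hence for the sum of the $u_i$. We obtain a Brownian motion $w'$, independent of $H'$ and its marks, with $|\hat w(s_i)-w'(\alpha_i')|\lesssim\log T$. By \eqref{e:key}, w.o.p.,
\[
|2w(\alpha_i)-2w'(\alpha_i')-K_i|\lesssim\log T .
\]

Apply Lemma~\ref{l:clock} once more, coordinatewise, to $A'$ and to its analogue built from $\Gamma$. This gives Brownian motions $\tilde W$ and $\tilde W'$ with covariance $\Sigma_+-4\kappa aa^T$, each independent of everything constructed so far, with $|\tilde W(\alpha_i/\kappa)-\tilde W'(\alpha_i'/\kappa)|\lesssim\log T$. Set
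\[
W^+(t)=2a\,w(\kappa t)+\tilde W(t),\qquad W'^+(t)=2a\,w'(\kappa t)+\tilde W'(t).
\]
Both have covariance $\Sigma_+$. Let $Y$ and $Y'$ be the resulting processes \eqref{e:Xi}. Then $|Y-(Y'+aK)\circ\lambda|\lesssim\log T$ at the ends of the marked positive excursions. Since $u_i\lesssim\log T$, the same holds at all zeros of $H$ up to the first one after $T$.

\emph{Step 3: inside the excursions.} Resample the bridges of $W^+$ and $W'^+$ over every positive excursion, marked or not. Use the same fresh normalized Brownian bridge for corresponding excursions. This changes neither the law of $(H,Y)$, nor that of $(H',Y')$ with its marks, nor the values at the zeros. Inside the $i$th marked excursion, the additional error is $|\sqrt{T_i}-\sqrt{T_i'}|$ times the height of the normalized bridge. This is $O(\log T)$ w.o.p.
\end{proof}

\section{The rate of convergence and its optimality}\label{s:rate}

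\begin{proof}[Proof of Theorem~\ref{t:strong}]
The process $\Lambda(X)$ is close to the chain of Proposition~\ref{p:adm}. By Theorem~\ref{t:compare} and Proposition~\ref{p:remove}, it is close to $\bar\Xi$, uniformly in the starting point. The map $\Lambda^{-1}$ is Lipschitz, so $X$ is close to $\Lambda^{-1}(\bar\Xi)$. The latter process is scale invariant, so it is the limit in law of $X^\eps$. It is therefore $\bar X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}\textup{(i)}]
Take $T=\eps^{-2}$, rescale \eqref{e:close}, and put $l=\log(1/\eps)$. The time change moves points of $[0,1]$ by $O(\eps\sqrt l)$. Over such a time, $\bar X$ moves by $O(\eps^{1/2}l^{3/4})$, w.o.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Take $T=\eps^{-3}$ and rescale. W.o.p., for all $n\le l^2$, the time change moves points of $[0,n]$ by at most $\rho_n=C\eps\sqrt{nl}$, and both paths are $O(\sqrt{nl})$ on $[0,n+1]$. Redefine the time change linearly on $[n-2\rho_n,n]$ so that it fixes $n$. The function $\chi_n$ is Lipschitz and vanishes at $n$, so
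\[
d_n(\chi_nX^\eps,\chi_n\bar X)\lesssim\eps l+\rho_n\sqrt{nl}\lesssim n\eps l .
\]
Hence $d_S(X^\eps,\bar X)\lesssim\eps l$ w.o.p. Since $d_S\le1$, the upper bounds follow.

For the lower bound, we work with the unscaled processes on the cylinder. Choose a point $x_*$ off $\{x_1=0\}$ with $b(x_*)\ne0$. Let $D$ be a ball of small radius $r$ about $x_*$, and let $S$ be the hemisphere of $\partial D$ in the direction $b(x_*)$. From $x_*$, the process $\bar X$ leaves $D$ through $S$ with probability $1/2$, by symmetry. For $X$, Girsanov's formula gives the probability $1/2+cr+O(r^2)$ with $c>0$. So there are a smaller concentric ball $A$ and numbers $p_1>p_2$ such that, from a neighborhood of $\bar A$, these probabilities are at least $p_1$ for $X$ and at most $p_2$ for $\bar X$. Among the successive passages of $X$ from $A$ to $\partial D$, the proportion ending in $S$ is then asymptotically at least $p_1$.

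Let $A^{\pm\delta}$ and $D^{\pm\delta}$ be these balls with radii changed by $\pm\delta$. A \emph{trial} of $\bar X$ starts when it hits $A^\delta$ and ends when it next leaves $D^\delta$. Call the trial \emph{clean} if $\bar X$ hits $A^{-\delta}$ before leaving $D^{-\delta}$, leaves $D^{-\delta}$ at distance at least $3\sqrt\delta$ from the equator, and then stays within $\sqrt\delta$ of this exit point. The conditional probability of a clean trial tends to $1$ as $\delta\to0$.

Consider any path that stays within distance less than $\delta$ of a time change of $\bar X$. All its passages take place during trials. During a clean trial it makes exactly one, through the same hemisphere as $\bar X$. During any trial, its number of passages is at most the number of crossings of $\bar X$ from $A^\delta$ to $\partial D^{-\delta}$, which has a uniformly geometric tail. For small $\delta$, its proportion of passages ending in $S$ is therefore asymptotically at most $(p_1+p_2)/2$.

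Both asymptotic statements follow from the law of large numbers for martingales with bounded conditional variances, so they are uniform in the starting point. With probability bounded below, $X$ started at $x/\eps$ hits the interface before time $1/(4\eps^2)$. On that event, by recurrence, its number of passages before time $1/(2\eps^2)$ tends to infinity in probability. Under every coupling, we therefore have $\PP(d_S(X^\eps,\bar X)>\delta\eps/5)\ge c$ for small $\eps$. This gives the lower bounds.
\end{proof}

\section{Failure of the rate in the uniform metric}\label{s:unif}

It remains to prove Theorem~\ref{t:unif}(ii). Fix a smooth $f\ge0$ supported in $[-1,1]$ with $\int f=1$. For $\theta>0$, consider the drift
\[
b^\theta(x)=\big(\theta f(x_1),\;-\tfrac12f'(x_1)-\theta f(x_1)^2,\;0,\dots,0\big).
\]
With $F(u)=\int_0^uf$ and $X(0)=0$, It\^o's formula gives
\begin{equation}\label{e:score}
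X_2(t)+F(X_1(t))=B_2(t)+\int_0^tf(X_1)\,dB_1 .
\end{equation}
In Lemma~\ref{l:harm}, $H$ is the scale function of $X_1$ and $u_\pm=0$. So $\bar X_1$ is a skew Brownian motion whose excursions are negative with probability $q=(1+e^{2\theta})^{-1}$, and $\bar X_2$ is an independent Brownian motion.

The stochastic integral in \eqref{e:score} is also the derivative in $\theta$ of the log-likelihood of $X_1$. Hence $X_2$ is correlated with any statistic of $X_1$ whose mean varies with $\theta$, whereas $\bar X_2$ is independent of $\bar X_1$. To exploit this, we need a statistic that is very stable under uniformly small perturbations of the path.

\subsection{A stable functional of skew Brownian motion}

Fix $\beta\in(0,1)$. For a continuous real function $\omega$, an interval $J$ and $s\ge0$, set
\[
\Phi_s(\omega;J)=\inf\sum_i\big(|J_i|^\beta+s\big),
\]
where the infimum is over finite covers of $\{t\in J:\omega(t)\ge0\}$ by closed intervals. For $s=0$ this is a Hausdorff content, and $\Phi_s\downarrow\Phi_0$ as $s\downarrow0$.

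\begin{lemma}\label{l:rigid}
There is $q_0(\beta)\in(0,1/2)$ with the following property. Let $\bar Z$ be a skew Brownian motion with $q\le q_0$ and any starting point, and let $J\subset[0,1]$ be a closed interval. For small $\rho$, put $k=\lceil\log^2\rho\rceil$ and $s=3k\rho^{2\beta}$. Then, outside an event of probability $O(\rho^p)$ for every $p$, all $\omega$ with $\sup_J|\omega-\bar Z|\le\rho$ satisfy
\[
|\Phi_s(\omega;J)-\Phi_s(\bar Z;J)|\le Ck^3\rho^{2\beta}.
\]
\end{lemma}

\begin{proof}
We omit $J$ from the notation.

\emph{Step 1: transferring a cover.} From any point of $[-\rho,\rho]$, the process reaches $\rho$ within time $\rho^2$ with probability at least $c$. Make repeated attempts, starting from each time in $\rho^2\Z$. With the required probability, on every interval where $\bar Z<\rho$, the set $\{\bar Z\ge-\rho\}$ can be covered by $k$ intervals of length $\rho^2$.

Let $\omega$ and $\omega'$ both be within $\rho$ of $\bar Z$. A cover for $\omega$ with $n$ intervals leaves at most $n+1$ gaps, on which $\bar Z<\rho$. Adding $k$ short intervals in each gap gives a cover for $\omega'$. Thus
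\[
\Phi_{s'}(\omega')\le\Phi_{3ks'}(\omega)+3ks'\qquad\text{for }s'\ge s_0:=\rho^{2\beta}.
\]
Using this twice, we get
\[
\Phi_{s_0}(\bar Z)-s\le\Phi_s(\omega)\le\Phi_{3ks}(\bar Z)+3ks ,
\]
and this applies in particular to $\omega=\bar Z$. It therefore suffices to show that an optimal cover for $\Phi_{s_0}(\bar Z)$ has fewer than $k$ intervals. Such a cover exists by compactness, since $s_0>0$.

\emph{Step 2: structure of an optimal cover.} Its intervals are disjoint, and the gaps between them are negative excursions. These have length at least $\rho^2$, since otherwise filling a gap would lower the cost. Take any two intervals of the cover, with lengths $\ell\le\ell'$, at distance $g$. Replacing them by their convex hull cannot lower the cost, so $\ell^\beta+\ell'^\beta\le(\ell+\ell'+g)^\beta$. By concavity,
\begin{equation}\label{e:sep}
g\ge(1/\beta-1)\,\ell^\beta\ell'^{1-\beta}.
\end{equation}

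\emph{Step 3: a Peierls argument.} If the cover has at least $n+2$ intervals, there are $n+1$ negative excursions of length at least $\rho^2$ whose $n$ separating intervals satisfy \eqref{e:sep} pairwise. Negative excursions have intensity $cq\,g^{-3/2}dg$, and the zero set has renewal density $c\ell^{-1/2}$. By the compensation formula, the expected number of such families is at most $\rho^{-2}(Cq)^{n+1}I_n$, where
\[
I_n=\int\prod_{i=1}^n\ell_i^{-1/2}\,d\ell_i\prod_{i=1}^{n-1}g_i^{-3/2}\,dg_i .
\]
The integral is over configurations of $n$ intervals of lengths $\ell_i\le1$, with gaps $g_i$, that satisfy \eqref{e:sep} pairwise.

We claim that $I_n\le C^n$. Associate with a configuration the binary tree whose root is the longest interval, and whose subtrees are built recursively from the intervals on either side. There are at most $4^n$ trees. Fix one of them and one of its leaves. The length $\ell$ of the leaf is at most the length $M$ of its shorter neighbor. Deleting the leaf gives a configuration of the same kind, with the pruned tree.

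If the leaf is the first or last interval, integrating over its length and the adjacent gap contributes at most
\[
C\int_0^M\ell^{-1/2}\big(\ell^\beta M^{1-\beta}\big)^{-1/2}d\ell\le C' .
\]
Otherwise, let $g'$ and $g''$ be the adjacent gaps, and fix the merged gap $g=g'+\ell+g''$. Both $g'$ and $g''$ are at least $c\ell^\beta M^{1-\beta}\ge c\ell$, so the larger one is at least $cg$. Integrating over the smaller one and over $\ell$ gives at most $C'g^{-3/2}$, by the same computation. The claim follows by induction. For small $q_0$, the probability in question is at most $C\rho^{-2}2^{-n}$, and we take $n=k-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:unif}(ii)}

We may assume that $5/6<\gamma<1$. Choose $\kappa>0$ and $\beta<1$ such that
\begin{equation}\label{e:exp}
2\beta(3\gamma-2-\kappa)>1,
\end{equation}
and let $\theta_0$ correspond to $q_0(\beta)$. Suppose that the conclusion fails for $b^\theta$ for every $\theta\ge\theta_0$. For fixed $\eps$, the distance $\pi_\infty(X^\eps,\bar X)$ is continuous in $\theta$. By Baire's theorem there are $\theta_0\le\theta_1<\theta_2$ and $C$ such that $\pi_\infty(X^\eps,\bar X)\le C\eps^\gamma$ for all $\eps\le1$ and $\theta\in[\theta_1,\theta_2]$. We derive a contradiction. All estimates below are uniform on this interval.

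Let $m$ be a large integer, define $N$ by $m=N^{2-2\gamma+\kappa}$, and put $h=N/m$ and $T=N^2$. The symbol $\tilde O$ hides powers of $\log N$. Set
\[
Z(t)=X_1(h^2t)/h,\qquad V=X_2(N^2),
\]
and define $\bar Z$ and $\bar V$ in the same way from $\bar X$. By Strassen's theorem \cite[Theorem 6.9]{Bil} with $\eps=1/N$, there is a coupling such that, outside an event of probability $CN^{-\gamma}$,
\begin{equation}\label{e:coupling}
\sup_{t\le m^2}|Z-\bar Z|\le\rho:=CN^{2-3\gamma+\kappa},\qquad |V-\bar V|\le CN^{1-\gamma}.
\end{equation}

\emph{Step 1: the statistics.} With $s$ as in Lemma~\ref{l:rigid}, let $\Psi_J=1\wedge(\Phi_s(\cdot\,;J)/|J|^\beta)$. For an integer $L$ to be chosen, and each block $J_i=[i,i+1]$, set
\[
w_i=1\wedge\Big(L\sum_J\Psi_J(1-\Psi_J)\Big),
\]
where $J$ ranges over the subintervals of $J_i$ with endpoints in $2^{-L}\Z$. Note that $w_i=0$ if the path has no zero in $J_i$. Define
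\[
S_0=\sum_{i<m^2}w_i,\qquad S_1=\sum_{i<m^2}\Psi_{J_i}w_i .
\]
W.o.p., $\bar Z$ visits $[-1,1]$ in only $\tilde O(m)$ blocks. By Lemma~\ref{l:rigid}, w.o.p.\ the event \eqref{e:coupling} implies
\begin{equation}\label{e:stable}
|S_l(Z)-S_l(\bar Z)|=\tilde O(m\rho^{2\beta}),\qquad l=0,1 .
\end{equation}

\emph{Step 2: concentration.} The process $Z$ is a Brownian motion while it stays above $1/2$. Whenever $Z(i)\in[1,2]$, we can therefore declare a regeneration with a fixed probability. On that event, $Z$ stays above $1/2$ on $J_i$ and $Z(i+1)$ is uniform on $[1,2]$, independently of the past. The contributions of the resulting cycles to $(S_0,S_1)$ are independent, and identically distributed after the first.

These contributions have light tails. Indeed, the drift of $Z$ is nonnegative, so each zero is followed by a regeneration within three time units with probability at least $c$. A cycle lasts longer than $m^2$ with probability at least $c/m$, so there are $\tilde O(m)$ cycles, w.o.p. Let $r_*$ be the ratio of the mean contributions of a cycle to $S_1$ and $S_0$. By Bernstein's inequality, w.o.p.,
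\begin{equation}\label{e:conc}
S_0(Z)=\tilde O(m),\qquad S_1(Z)-r_*S_0(Z)=\tilde O(\sqrt m).
\end{equation}

\emph{Step 3: dependence on $\theta$.} By \eqref{e:coupling}--\eqref{e:conc}, we have $\E S_l(Z)=\E S_l(\bar Z)+o(m)$. If a path is negative on the first half of a block and positive on its last quarter, then $w_i\ge c$. Hence $\E S_0(Z)\ge cm$, and we can define
\[
r(\theta)=\E S_1(Z)/\E S_0(Z).
\]

The sum of the densities of $|\bar Z(i)|$ over $1\le i<m^2$, divided by $m$, converges boundedly to a positive constant. By dominated convergence,
\[
\lim_{m\to\infty}r(\theta)=\frac{\int_0^\infty\E_u[\Psi_{J_0}w_0]\,du}{\int_0^\infty\E_u[w_0]\,du}.
\]
On the right, $s=0$. Under $\E_u$, the modulus of the path is a reflected Brownian motion from $u$, and each excursion, including the initial one, is negative with probability $q$.

As $L\to\infty$, $w_0$ increases almost surely to the indicator that $J_0$ contains a zero. To see this, take an interval $J$ lying mostly in a negative excursion and extending slightly beyond one of its endpoints, so that $0<\Psi_J<1$. The limiting indicator depends only on the modulus. On the other hand, $\Psi_{J_0}$ increases when negative excursions are made positive, and it does so strictly with positive probability. The limiting ratio is therefore strictly increasing in $\theta$. We fix $L$ so large that
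\begin{equation}\label{e:gap}
\liminf_{m\to\infty}\big(r(\theta_2)-r(\theta_1)\big)>0 .
\end{equation}

\emph{Step 4: the derivative of $r$.} Set $\Theta=S_1-r(\theta)S_0$. Taking expectations in \eqref{e:conc} gives $r-r_*=\tilde O(m^{-1/2})$, so $\Theta(Z)=\tilde O(\sqrt m)$ w.o.p. By Girsanov's formula, \eqref{e:score} and the independence of $B_2$ and $Z$,
\[
r'(\theta)\,\E S_0(Z)=\E\Big[\Theta(Z)\int_0^{N^2}f(X_1)\,dB_1\Big]=\E[\Theta(Z)V]+\tilde O(\sqrt m).
\]

Let $\hat\Theta$ be $\Theta$ truncated at the levels $\pm\sqrt m(\log N)^C$, with $C$ large enough that $\hat\Theta(Z)=\Theta(Z)$ w.o.p. By independence, $\E[\hat\Theta(\bar Z)\bar V]=0$. Both $V$ and $\bar V$ are $\tilde O(N)$ w.o.p. We use \eqref{e:stable} on the event \eqref{e:coupling}, and the truncation on its complement. This gives
\[
\E[\Theta(Z)V]=\tilde O\big(N^{1-\gamma}\sqrt m+Nm\rho^{2\beta}+N^{-\gamma}N\sqrt m\big).
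\]
Dividing by $\E S_0(Z)\ge cm$, we obtain
\[
r'(\theta)=\tilde O\big(N^{-\kappa/2}+N^{1-2\beta(3\gamma-2-\kappa)}\big).
\]
By \eqref{e:exp}, this tends to $0$ uniformly on $[\theta_1,\theta_2]$, which contradicts \eqref{e:gap}. \qed

\end{document}
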